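# Multistage $s$-$t$ Path: Approximating Similarity in Acyclic Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Talwar, and Wieder [ICALP '14] asked how well a short $s$-$t$ path can be maintained when edge costs vary over time and every change of the path must be paid for. We show that on acyclic networks this is much easier than maintaining a perfect matching. For any number of stages and arbitrary nonnegative costs, we give a polynomial-time 2-approximation and a quasi-polynomial-time approximation scheme. If all $s$-$t$ paths have the same switching weight, as in unweighted layered graphs, we obtain a polynomial-time approximation scheme whose exponent is almost optimal under the Exponential Time Hypothesis. We also give an efficient online algorithm whose competitive ratio is polylogarithmic in the size and total switching weight of the network. For shortest paths in undirected temporal graphs whose distances change by at most a factor $\alpha$ per step, we derive a $2\alpha$-approximation. Without such a restriction, even a factor $n^{1-\varepsilon}$ is NP-hard to achieve. The key to the offline results is a hierarchical decomposition of an arbitrary path sequence into space-time regions with short boundary descriptions.

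## 1 Introduction

A route that is computed once is often used many times, while congestion and failures keep altering the network. Recomputing a shortest path at each time step ignores the cost of setting up new links. Keeping the old path ignores the cost of using it. The multistage model [9, 12] charges for both. Gupta, Talwar, and Wieder [12] gave logarithmic approximations for matroid bases, showed that perfect matchings are essentially inapproximable, and left shortest paths open.

Fluschnik, Niedermeier, Schubert, and Zschoche [10] took up this question for exact algorithms. They showed that finding similar paths is NP-hard already for two snapshots. They asked which restrictions on the change between snapshots restore tractability, and they proposed studying the *global* model, in which the differences between consecutive paths are summed. We address these questions with approximation and online algorithms.

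Formally, for a distance measure $\Pi$ on paths, we study the following problem.

> **$\Pi$ Global Multistage $s$-$t$ Path ($\Pi$-GMstP)**
>
> **Input:** A digraph $G=(V,E)$, distinct vertices $s,t$, switching weights $a\colon E\to\mathbb N_0$, and holding costs $c_1,\dots,c_\tau\colon E\to\mathbb Q_{\ge0}\cup\{\infty\}$.
>
> **Task:** Find $s$-$t$ paths $\mathcal P=(P_1,\dots,P_\tau)$ minimizing $H(\mathcal P)+S(\mathcal P)$, where $H(\mathcal P)=\sum_i c_i(P_i)$ and $S(\mathcal P)=\sum_{i<\tau}\operatorname{dist}_\Pi(P_i,P_{i+1})$.

The $i$-th *snapshot* consists of the arcs on which $c_i$ is finite. We compare paths either as sets or as sequences of arcs:
$$
\begin{aligned}
\operatorname{dist}_\triangle(P,Q)&=a(E(P)\triangle E(Q)),\\
\operatorname{dist}_{\rm ed}(P,Q)&=a(P)+a(Q)-2\max\{a(C): C\text{ is a common subsequence of }P\text{ and }Q\}.
\end{aligned}
$$
The second measure is the edit distance with insertions and deletions. An instance is *graded* if $G$ is acyclic and all $s$-$t$ paths have the same switching weight.

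Acyclic instances arise when every arc must make progress towards the target, in time-expanded networks, and in the trellises of dynamic programs. The shortest-path network of a graph is graded when switching weights equal edge lengths.

**Our contributions.** Our main result is that, on acyclic networks, the approximation ratio need not grow with either the number of stages or the size of the network (Theorem 5.1). To our knowledge, no constant factor was known even for layered graphs. We also give an efficient online algorithm (Theorem 6.1). Table 1 gives an overview.

| Setting | Algorithms | Lower bounds |
|---|---|---|
| Graded | $1+\varepsilon$ in $N^{O(1/\varepsilon)}$ time | NP-hard; no $f(1/\varepsilon)N^{(1/\varepsilon)^{1-\delta}}$-time scheme under ETH |
| $G$ acyclic, or edit distance with acyclic snapshots | $2$ in polynomial time; $1+\varepsilon$ in quasi-polynomial time; $O(\log^5A)$ online | as above |
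| Undirected shortest paths with stretch $\alpha$ | $2\alpha$ in polynomial time; $O(\alpha\log^5A)$ online | $\alpha^{1-\varepsilon}$ is NP-hard (for unbounded $\alpha$) |
| Symmetric difference, only the snapshots acyclic | | $n^{1-\varepsilon}$ is NP-hard |

*Table 1. Approximation and competitive ratios. Here $N$ is the input length, $n$ is the number of vertices, and $A$ is the number of arcs plus their total switching weight.*

The choice of objective matters. If one bounds each single transition, or asks for dissimilar paths, as in [10], then even acyclic networks are inapproximable (Proposition 4.4). We do not settle whether general acyclic instances admit a polynomial-time approximation scheme.

**Related work.** Multistage spanning trees are hard to approximate within a logarithmic factor, and multistage perfect matchings within a polynomial factor [12]; see also [3]. Constant factors are known for some problems with suitable linear programming relaxations [2].

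For paths, the closest work is by Chimani, Troost, and Wiedera [8]. They *maximize* the overlap of consecutive shortest paths and achieve the ratio $1/\sqrt{8\chi}$, where $\chi$ bounds the number of usable edges shared by consecutive snapshots. This gives no guarantee on the switching cost. The two-stage recoverable robust shortest path problem is polynomial-time solvable in acyclic digraphs [15]. Online, our problem is a metrical task system with exponentially many states, so general algorithms [6] guarantee only a polynomial ratio and take exponential time.

We adapt several known ideas.

- The charging argument and the fences in Section 5.2 are inspired by geometric approximation [11, 17, 18].
- Section 5.3 follows the balanced cheap cuts of Adamaszek and Wiese [1] and Har-Peled [14].
- Indexing partial solutions by their flow imbalance also appears in the work of Zhao and Xiao [19] on disjoint paths.
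- Section 6 combines expert algorithms recursively, as in [4, 5], using a shifted multiplicative update as in [7].

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, denote the unit vector of a vertex $v$ by $\mathbf 1_v\in\mathbb Z^V$, and assume $0<\varepsilon\le1$.

**Instances.** Parallel arcs are allowed. We assume that every snapshot contains an $s$-$t$ path, and a *solution* is a path sequence of finite cost. Edit distance extends to walks by counting arcs with multiplicity. It is subadditive under concatenation.

**Other objectives.** Gupta et al. minimize $H(\mathcal P)+\sum_i a(P_i\setminus P_{i-1})$ with $P_0=\emptyset$. Twice this value equals $2H(\mathcal P)+a(P_1)+a(P_\tau)+S(\mathcal P)$ for $\Pi=\triangle$. Their objective is thus a special case of ours with modified holding costs. Switching weights on vertices are modeled by splitting each vertex into an arc, which preserves acyclicity.

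**Undirected temporal graphs.** In *Multistage Shortest Path* (MSP), we are given undirected graphs $(V,E_1),\dots,(V,E_\tau)$, terminals $s,t$, and positive integer edge lengths $a$. We seek a shortest $s$-$t$ path $P_i$ in each $(V,E_i)$ so as to minimize $\sum_i a(E(P_i)\triangle E(P_{i+1}))$. Let $d_i$ be the distance function of $(V,E_i)$. The instance has *stretch* $\alpha$ if $d_i\le\alpha d_{i+1}$ and $d_{i+1}\le\alpha d_i$ for all $i<\tau$.

## 3 Relation between distance measures: from sequences to sets

We always have $\operatorname{dist}_\triangle\le\operatorname{dist}_{\rm ed}$. If $G$ is acyclic, then two paths visit their common arcs in the same order, and equality holds. We now show that edit distance can be simulated in an acyclic network.

**Proposition 3.1.** *An instance $I$ of ed-GMstP with acyclic snapshots can be transformed in polynomial time into an acyclic instance $I'$ of $\triangle$-GMstP. Solutions can be transformed in polynomial time, in both directions, without increasing $H$ or $S$.*

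*Proof.* Let $X=n\tau$. The new vertices are $(v,x)$ for $v\in V$ and $0\le x\le X$, and the terminals are $(s,0)$ and $(t,X)$. For each $x\in[X]$, add a copy $(u,x-1)\to(v,x)$ of every arc $uv$, with the same weight and costs. Also add idle arcs $(v,x-1)\to(v,x)$ of zero weight and cost.

A finite-cost path in $I'$ projects to a walk in an acyclic snapshot, and hence to a path. The copies shared by two paths project to a common subsequence. So projection increases neither $H$ nor $S$.

Conversely, take a solution of $I$ and fix an optimal common subsequence of each pair $P_i,P_{i+1}$. Create an ordered list with one token for each arc of $P_1$. When passing to $P_{i+1}$, arcs of the common subsequence keep their tokens. The other arcs get new tokens, which are inserted so that the list order agrees with $P_{i+1}$. The final list has at most $X$ tokens. Route each arc through the layer given by the position of its token, and fill the gaps with idle arcs. Consecutive paths then share exactly the copies of their common subsequence, apart from idle arcs. ∎

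Bounded stretch forces the two measures to be close on shortest paths.

**Proposition 3.2.** *Let $P$ and $Q$ be shortest $s$-$t$ paths in consecutive snapshots of an MSP instance of stretch $\alpha$. When both are oriented from $s$ to $t$, their edit distance is at most $\alpha$ times the length of their undirected symmetric difference.*

*Proof.* Let $x=a(E(Q)\setminus E(P))$ and $y=a(E(P)\setminus E(Q))$. Let $\varphi$ be the distance from $s$ in the snapshot of $P$. Walk along $Q$ and track the maximum of $\varphi$ seen so far. It grows from $0$ to at least $a(P)$.

An edge $e$ outside $P$ raises the maximum by at most $\alpha a(e)$. An edge of $P$ raises it by at most $a(e)$, and only if it is traversed in the same direction as in $P$. Let $C$ consist of the edges of $P$ that raise the maximum. Their heads have increasing $\varphi$-values, so $C$ is a common subsequence. Moreover, $a(C)\ge a(P)-\alpha x$. Hence
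$$\operatorname{dist}_{\rm ed}(P,Q)\le a(Q)-a(P)+2\alpha x=x-y+2\alpha x.$$
By symmetry, the distance is also at most $y-x+2\alpha y$. The average of these bounds is $\alpha(x+y)$. ∎

## 4 Hardness of approximation

First, a common topological order cannot be replaced by a separate order for each snapshot.

**Theorem 4.1.** *It is NP-hard to approximate MSP within $n^{1-\varepsilon}$, even with unit lengths and stretch at most $n$. The same holds for $\triangle$-GMstP with unit weights and acyclic snapshots.*

*Proof.* We reduce from 3-Coloring on a graph with $\nu$ vertices and $\mu$ edges. For every vertex and color, create a path of $L$ edges, called a *rail*.

For every edge $uv$, create a snapshot containing all rails, as follows. Order the vertices so that $u$ and $v$ are consecutive. Join the ends of the rails of each vertex to the starts of the rails of the next, omitting pairs of equal color between $u$ and $v$. Attach $s$ to the first rails and $t$ to the last. Each snapshot is connected, so the stretch is at most $n$. A shortest path selects one rail per vertex and gives $u$ and $v$ different colors.

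A proper coloring yields a solution of cost at most $2(\nu+1)\mu$. If there is none, every solution exchanges a rail and costs at least $2L$. Since $n=3\nu(L+1)+2$, a sufficiently large polynomial $L$ gives the claimed gap. For the second statement, orient all edges forward. ∎

Second, the exponent of our scheme for graded instances is nearly optimal. We use a theorem of Guruswami et al. [13]: under the Exponential Time Hypothesis (ETH), for every $\delta>0$ and computable $f$, no $f(k)n^{k^{1-\delta}}$-time algorithm finds a clique of size $k/2$ in every $n$-vertex graph that contains a $k$-clique.

**Theorem 4.2.** *$\triangle$-GMstP is NP-hard on graded instances with unit weights. Under ETH, for every $\delta>0$ and computable $f$, these instances admit no approximation scheme running in $f(1/\varepsilon)N^{(1/\varepsilon)^{1-\delta}}$ time.*

**Construction 4.3.** Let $(F,k)$ be an instance of Clique. Create a variable for each $(p,q)\in[k]^2$. Its values are the vertex pairs $(u,v)$ with $u=v$ if $p=q$, and with $uv\in E(F)$ otherwise. Values of two variables with the same $p$ *conflict* if their first entries differ. Values of two variables with the same $q$ conflict if their second entries differ.

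Variable $(p,q)$ has position $p-q+k\in[2k-1]$ and is active at times $p+q-1$ and $p+q$. Set $\tau=2k$, and fill each vacant pair of position and time with a new dummy variable that has one value. Every value of every variable gets its own arc, again called a rail.

Snapshot $i$ contains the rails of the active variables. It also contains *connectors*, which are new paths of two arcs. These lead from $s$ to the rails at the first position, from each rail to the non-conflicting rails at the next position, and from the rails at the last position to $t$. All switching weights are one, and all finite holding costs are zero. ⋄

*Proof of Theorem 4.2.* The digraph is acyclic, and every $s$-$t$ path has $6k-1$ arcs. If some snapshot has no $s$-$t$ path, then $F$ has no $k$-clique.

Call a non-dummy variable *broken* if a solution gives it different values at its two times. Consecutive paths share only rails of unbroken variables. A solution with $b$ broken variables therefore costs $B+2b$, where $B=2(6k-1)(2k-1)-2k^2\le24k^2$.

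A $k$-clique gives a solution with $b=0$. Conversely, at least $k-2b$ indices occur in no broken variable. For such an index $p$, all variables $(p,\cdot)$ have the same first entry $u_p$, and all variables $(\cdot,p)$ have second entry $u_p$. These vertices $u_p$ form a clique. This proves NP-hardness. If $F$ has a $k$-clique, then a $(1+\frac1{48k})$-approximation has $2b\le k/2$ and yields a clique of size $k/2$. The cited theorem gives the second claim. ∎

Third, the other objectives studied in [10] remain inapproximable.

**Proposition 4.4.** *On acyclic digraphs with unit weights, it is NP-hard*

1. *to approximate the minimum of $\max_i\operatorname{dist}_\triangle(P_i,P_{i+1})$ within $n^{1-\varepsilon}$, and*
2. *to decide whether there is a solution whose consecutive paths are arc-disjoint.*

*Proof.* (1) In Construction 4.3, lengthen every rail to $L$ arcs, and insert $L-1$ snapshots between any two consecutive ones. In the $j$-th inserted snapshot, a position whose variable stays keeps its rails. Every other position has the first $j$ arcs of each new rail, the last $L-j$ arcs of each old rail, and an arc from the end of each such prefix to the start of each such suffix. Inserted snapshots have connectors regardless of conflicts. Sorting rail vertices by position, then by index along the rail, and then by decreasing activation time shows that the digraph is acyclic.

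A $k$-clique gives a solution that changes $O(k)$ arcs per step. Otherwise some variable is broken. Every path between its two times contains one of its rails in full, so some step changes at least $2L$ arcs. Since $n\le L\cdot|F|^{O(1)}$, a large polynomial $L$ gives the gap.

(2) Use $k$ snapshots. Snapshot $p$ is a series of $k$ bundles, and the $q$-th bundle has one path, a *track*, for each value of $(p,q)$. Join non-conflicting tracks of consecutive bundles. For each conflicting pair of values of $(p,q)$ and $(p+1,q)$, let the two tracks pass through a common new arc. Tracks are otherwise disjoint, and they visit the common arcs in one fixed global order. The digraph is acyclic. Solutions with arc-disjoint consecutive paths correspond to conflict-free assignments, and hence to $k$-cliques. ∎

## 5 The role of acyclicity

In this section we prove our main result.

**Theorem 5.1.** *Given an acyclic instance of $\triangle$-GMstP, one can deterministically compute a solution $\mathcal P$ such that*
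$$H(\mathcal P)+S(\mathcal P)\le H(\mathcal Q)+\rho\,S(\mathcal Q)\quad\text{for every solution }\mathcal Q,$$

1. *with $\rho=2$ in $N^{O(1)}$ time,*
2. *with $\rho=1+\varepsilon$ in $N^{O(1/\varepsilon)}$ time if the instance is graded, and*
3. *with $\rho=1+\varepsilon$ in $N^{(\varepsilon^{-1}\log N)^{O(1)}}$ time in general.*

All three parts use the same dynamic program (Section 5.1). Sections 5.2 and 5.3 show that it can assemble any solution $\mathcal Q$ at a small extra price. Those decompositions are needed only in the analysis.

### 5.1 A dynamic program over demands

A *rental* is a pair $(e,[i,j])$ of an arc and a time interval. Its *price* is $\sum_{h=i}^jc_h(e)$, plus $a(e)$ if $i>1$, plus $a(e)$ if $j<\tau$.

The *demand* of a multiset of rentals is the function $d\colon[\tau]\to\mathbb Z^V$ for which $d(i)$ is the sum of $\mathbf 1_u-\mathbf 1_v$ over all arcs $uv$ rented at time $i$. Its *variation* is
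$$\sum_{i=0}^{\tau}\|d(i+1)-d(i)\|_1,\qquad\text{where }d(0)=d(\tau+1)=0.$$

**Definition 5.2.** A *$K$-assembly* is a rooted binary tree whose leaves carry at most one rental each, such that

- the rentals below any node have a demand of variation at most $K$, and
- the demand at the root is $\mathbf 1_s-\mathbf 1_t$ at all times.

Its price is the total price of its rentals.

**Lemma 5.3.** *Let $G$ be acyclic. If a $K$-assembly of finite price exists, then in $N^{O(K)}$ time one can compute a solution whose cost is at most the price of every $K$-assembly.*

*Proof.* A demand is determined by its successive differences. So there are at most $T=(2n(\tau+1)+1)^K$ demands of variation at most $K$. For each of them, store the cheapest multiset of rentals found so far. Start with the empty multiset and all single rentals. In each of $T$ rounds, try all unions of two stored multisets. Since $G$ is acyclic, a stored multiset rents each arc at most $K$ times at any moment. The running time is thus $N^{O(K)}$.

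If a node of an assembly has the same demand as one of its descendants, its subtree can be replaced by that of the descendant without raising the price. So some cheapest assembly has height at most $T$. By induction on the height, the multiset stored for the root demand is at least as cheap.

At each time, this multiset is an integral $s$-$t$ flow of value one in an acyclic digraph, and hence a path $P_i$. Every arc in $E(P_i)\triangle E(P_{i+1})$ has a rental that ends at time $i$ or starts at time $i+1$. The price therefore covers both $H$ and $S$. ∎

### 5.2 Decomposing a solution into regions with few breaks

A *table* for a solution $\mathcal Q$ has columns $1,\dots,X$ and rows $1,\dots,\tau$, numbered upwards. Each cell is empty or holds an arc. Reading row $i$ from left to right gives $Q_i$, and an arc shared by $Q_i$ and $Q_{i+1}$ stays in its column.

A *block* is a single empty cell, or a maximal run of cells in a column that hold the same arc. The nonempty blocks are rentals of total price $H(\mathcal Q)+S(\mathcal Q)$. Cutting a block of an arc $e$ in two raises the price by $2a(e)$.

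Every solution has a *sparse* table, in which each column has exactly one nonempty block. To obtain it, create a column for every arc and every maximal interval during which that arc is used. Then sort the columns by the topological order of the tails of their arcs. This table has $X\le n\tau$ columns.

*Line* $x\in\{0,\dots,X\}$ separates columns $x$ and $x+1$. *Height* $h\in\{0,\dots,\tau\}$ separates rows $h$ and $h+1$. A *joint* of a column is a height between two of its blocks. Let $\lambda(x,i)$ be the vertex of $Q_i$ reached after reading the first $x$ cells of row $i$. Along a block of column $x$, both $\lambda(x-1,\cdot)$ and $\lambda(x,\cdot)$ are constant.

For a set $R$ of cells with indicator function $\chi_R$, define
$$b_R(x,i)=\bigl(\chi_R(x+1,i)-\chi_R(x,i)\bigr)\,\mathbf 1_{\lambda(x,i)},$$
and let $b_R(x,0)=b_R(x,\tau+1)=0$. The demand of the arcs in $R$ is $d_R(i)=\sum_x b_R(x,i)$. A *break* of $R$ is a point $(x,h)$ with $b_R(x,h)\ne b_R(x,h+1)$. The following facts are immediate from the definitions.

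**Observation 5.4.**

1. *The variation of $d_R$ is at most twice the number of breaks of $R$.*
2. *If $R$ is the disjoint union of $R_1$ and $R_2$, then $b_R=b_{R_1}+b_{R_2}$. In particular, a break of exactly one part is a break of $R$.*
3. *A run of cells in one column that meets $j$ blocks has at most $j+1$ breaks on each of its two lines.*

A *region* is a set of cells that meets every column in a possibly empty interval of rows. The next lemma is the core of our argument.

**Lemma 5.5.** *For every integer $m\ge1$, a table can be split recursively into two regions at a time, until each region lies within a block, such that the following hold.*

1. *Every region that occurs has $O(m)$ breaks.*
2. *If $h_1<\dots<h_c$, with $c\ge1$, are the heights at which blocks of a column are cut, then this column has at least $m$ joints strictly between any two consecutive members of $0,h_1,\dots,h_c,\tau$.*

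We first describe the main splitting operation. Let $R$ be a region. If $R$ meets column $x$, let it occupy rows $\mathrm{lo}_x+1,\dots,\mathrm{hi}_x$. Among the joints strictly between $\mathrm{lo}_x$ and $\mathrm{hi}_x$, let $f_x$ be the $m$-th lowest and $g_x$ the $m$-th highest. If there are fewer than $m$ such joints, set $f_x=\mathrm{hi}_x$ and $g_x=\mathrm{lo}_x$. In either case, $\mathrm{lo}_x<f_x$ and $g_x<\mathrm{hi}_x$.

At height $h$, we call column $x$

- *low-blocked* if it is disjoint from $R$ or $h<f_x$,
- *passable* if it meets $R$ and $f_x\le h\le g_x$, and
- *high-blocked* otherwise.

Columns $0$ and $X+1$ count as disjoint from $R$. A passable column has cells of $R$ directly below and directly above height $h$.

**Construction 5.6 (sweep).** Choose a line $x_0$ and a height $h$ such that column $x_0$ is disjoint from $R$ or $h\le f_{x_0}$. Let $x_1>x_0$ be the first column that is not passable at $h$. Let $U$ consist of all cells $(x,i)$ with $x_0<x<x_1$ and $i\le h$. If $x_1$ is high-blocked, add all columns $x\ge x_1$ to $U$. Split $R$ into the regions $R_1=R\cap U$ and $R_2=R\setminus U$. ⋄

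**Lemma 5.7.** *The regions $R_1$ and $R_2$ have at most $2m+4$ common breaks.*

*Proof.* We may assume $U\ne\emptyset$. Define two *fences*. The first consists of the cells of $R$ in column $x_0$ below height $h$. The second consists of the cells of $R$ in column $x_1$ below $h$ if that column is low-blocked, and above $h$ otherwise. Each fence meets at most $m$ blocks.

A common break is a corner of a cell of $R_1$ and of a cell of $R_2$. It therefore lies on the curve that separates $U$ from the rest of the table. This curve follows line $x_0$ up to height $h$, runs horizontally to line $x_1-1$, and then continues downwards if $x_1$ is low-blocked and upwards otherwise.

An interior point of the horizontal part has two cells of $R_1$ below it and two cells of $R_2$ above it, so it is not a break. At a point of a vertical part with height other than $h$, one of $R_1,R_2$ agrees with the corresponding fence on the four surrounding cells. A common break at such a point is thus a break of that fence. By Observation 5.4(3), there are at most $2(m+1)$ of these. The ends of the horizontal part contribute at most two more. ∎

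*Proof of Lemma 5.5.* Let $r=4m+9$. We maintain that every region has at most $40r+3$ breaks. The whole table has four. Let $R$ be a region with $B$ breaks that does not lie within a block. Call $R$ *connected* if the columns it meets are consecutive and any two neighboring ones share a row of $R$.

*Case 1: $R$ is not connected.* Split it along a line that has cells of $R$ on both sides but in no row has cells of $R$ directly on both sides. On this line, the functions $b$ of the two parts are the negative and the positive part of $b_R$. So every break of a part is a break of $R$. No block is cut.

*Case 2: $R$ is connected and $B<40r$.* Take the lowest cell of $R$ in its leftmost column, and split off the intersection of $R$ with the block of that cell. This part has four breaks, so the rest has at most $B+4$. No block is cut.

*Case 3: $R$ is connected and $B\ge40r$.* We find a sweep in which both parts have at least $r$ breaks. By Observation 5.4(2) and Lemma 5.7, their numbers of breaks sum to at most $B+2(2m+4)<B+r$. Both parts are then nonempty and have fewer than $B$ breaks.

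Let $R$ meet columns $p,\dots,q$. A break on a line $x$ with $p\le x<q$ is either a *floor break*, at height at most $\max\{\mathrm{lo}_x,\mathrm{lo}_{x+1}\}$, or a *ceiling break*, at height at least $\min\{\mathrm{hi}_x,\mathrm{hi}_{x+1}\}$. Breaks on lines $p-1$ and $q$ count as both. Our definitions are symmetric under reversing the rows or the columns. We may therefore assume that there are at least $20r$ floor breaks.

*Case 3a: Some line $x_0$ has more than $2r$ floor breaks.* These breaks lie along an interval of rows in which $R$ contains the cell on only one side of the line. By symmetry, assume this is the right side. Choose the height $h$ of one of them so that at least $r$ lie strictly below and at least $r$ lie strictly above.

Column $x_0$ has no cell of $R$ below $h$, so we may sweep from $(x_0,h)$. All these floor breaks except the lowest and the highest are joints of column $x_0+1$. Since $r-1\ge m$, that column is passable. On line $x_0$ we thus have $b_{R_1}=b_R$ in rows up to $h$, and $b_{R_2}=b_R$ in the rows above. Both parts have at least $r$ breaks.

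*Case 3b: Every line has at most $2r$ floor breaks.* Divide the lines $p-1,\dots,q$ into four consecutive groups with at least $3r$ floor breaks each. This can be done greedily, using fewer than $5r$ for each of the first three groups.

Call a column *middle* if it borders a line of the second or third group. All middle columns meet $R$. Choose a middle column $x_0$ with maximum $f_{x_0}$, and let $h=f_{x_0}$. Either the third group lies entirely to the right of this column or the second group lies entirely to its left. By symmetry, assume the former, and sweep from $(x_0,h)$.

All lines of the first group are smaller than $x_0$, so $b_{R_1}$ vanishes on them. Hence $R_2$ has at least $3r$ breaks.

By the choice of $h$, no middle column is low-blocked. So in every middle column $x>x_0$, all cells below height $h$ belong to $U$. On every line $x>x_0$ of the third group, we therefore have $b_{R_1}=b_R$ in rows up to $h$. The floor breaks on such a line have height less than $h$, because $\mathrm{lo}_y<f_y\le h$ for every middle column $y$. They are thus breaks of $R_1$. Discarding line $x_0$ loses at most $2r$ of the floor breaks in the third group, so $R_1$ has at least $r$ breaks.

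This proves (1). For (2), note that a block is cut only in a passable column, and at most once per column in each split. If column $x$ is cut at height $h$ inside a block, then there are at least $m$ joints strictly between $\mathrm{lo}_x$ and $h$, and at least $m$ strictly between $h$ and $\mathrm{hi}_x$. Neither $0$, nor $\tau$, nor any earlier cut of this column lies strictly between $\mathrm{lo}_x$ and $\mathrm{hi}_x$. ∎

By Observation 5.4(1), the recursion tree of Lemma 5.5 is an $O(m)$-assembly. It remains to bound its price.

*Proof of Theorem 5.1(1).* Apply Lemma 5.5 with $m=1$ to a sparse table of $\mathcal Q$. A block has no joint in its interior, so it is cut at most once. If it is cut, then there are joints below and above the cut. The block then starts after time $1$ and ends before time $\tau$, so it already contributes $2a(e)$ to $S(\mathcal Q)$. Hence the cuts raise the price by at most $S(\mathcal Q)$. Now apply Lemma 5.3. ∎

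*Proof of Theorem 5.1(2).* Delete all vertices that lie on no $s$-$t$ path. Then, for every vertex $v$, all $s$-$v$ paths have the same weight $\pi(v)$. Choose a topological order $v_1=s,\dots,v_n=t$ along which $\pi$ is nondecreasing, and let $a_x=\pi(v_{x+1})-\pi(v_x)$. Subdivide each arc $v_pv_q$ into arcs of layers $p,\dots,q-1$, giving weight $a_x$ to the arc in layer $x$. Put the holding costs on the first of these arcs. This preserves $H$ and $S$.

Every path now has exactly one arc in each layer. Use the table whose columns are the layers. If column $x$ has $J_x$ joints, then $S(\mathcal Q)=\sum_x2a_xJ_x$. Lemma 5.5 with $m=\lceil1/\varepsilon\rceil$ cuts column $x$ at most $J_x/m$ times, and each cut costs $2a_x$. So the price rises by at most $\varepsilon S(\mathcal Q)$. Now apply Lemma 5.3. ∎

### 5.3 An approximation scheme for arbitrary weights

Take a sparse table, and give each nonempty block a positive weight. The *pieces* of a cell set $R$ are its maximal runs within nonempty blocks. Each piece has the weight of its block, and $w(R)$ denotes the total weight of the pieces of $R$.

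Let $Z$ be a set of disjoint pieces. In each row, the cells outside $Z$ form maximal segments. Stack segments of consecutive rows whenever they have the same left neighbor and the same right neighbor, where a neighbor is a piece of $Z$ or a border of the table. This partitions the cells outside $Z$ into *$Z$-rectangles*. There are at most $3|Z|+1$ of them, since the start of a piece opens at most two rectangles and its end opens at most one.

We use the planar separator theorem [16]. It states that a planar graph with $k$ vertices and nonnegative vertex weights has a vertex partition $(C_1,C_2,C_3)$ such that $|C_3|=O(\sqrt k)$, no edge joins $C_1$ and $C_2$, and each of $C_1,C_2$ has at most two thirds of the total weight.

**Lemma 5.8.** *Let $0<\eta\le1/12$ and $w(R)>0$. There are a set $Z$ of $O(\eta^{-2}\log^2N)$ pieces of $R$ and a partition of the $Z$-rectangles into three classes, with unions $U_1,U_2,U_3$, such that*
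$$w(R\cap U_j)\le\tfrac34w(R)\quad(j=1,2,3)\qquad\text{and}\qquad w(Z)+\sum_jw(R\cap U_j)\le(1+\eta)w(R).$$

*Proof.* For a parameter $\delta\le1$, sample $z=\lceil\delta^{-1}\ln(X^2\tau^2+1)\rceil$ pieces independently, with probabilities proportional to their weights. If a fixed rectangle of cells meets pieces of total weight more than $\delta w(R)$, then it avoids the sample with probability at most $e^{-\delta z}$. There are at most $X^2\tau^2$ rectangles. So for some sample $Z$, every $Z$-rectangle meets pieces of total weight at most $\delta w(R)$.

Join two $Z$-rectangles if they contain vertically adjacent cells. The resulting graph is planar. Assign the weight of each piece outside $Z$ to the rectangle containing its lowest cell, and let $U_1,U_2,U_3$ come from the separator theorem. Since $|C_3|=O(\sqrt z)$, we can choose $\delta=\Theta(\eta^2/\log N)$ so that $2|C_3|\delta\le\eta$.

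Pieces are cut only at the tops and bottoms of rectangles in $C_3$. These cuts add weight at most $2|C_3|\delta w(R)\le\eta w(R)$, which proves the second inequality. Every new piece starts at the lowest cell of an old piece or directly above a cut. Thus $w(R\cap U_j)\le(\frac23+\eta)w(R)$ for $j=1,2$. Finally, $w(R\cap U_3)\le|C_3|\delta w(R)\le\eta w(R)$. ∎

*Proof of Theorem 5.1(3).* Take a sparse table of $\mathcal Q$. Call a column *permanent* if its nonempty block fills all rows. The permanent columns divide the table into subtables on whose outer lines $\lambda$ is constant. These subtables and columns can be joined from left to right with variation at most four. We may therefore treat each subtable separately and assume that there is no permanent column.

Now every nonempty block of an arc $e$ contributes at least $a(e)$ to $S(\mathcal Q)$. So the total switching weight $W$ of these blocks is at most $S(\mathcal Q)$. Give a block of arc $e$ the weight $a(e)+W/X$. If $W=0$, use unit weights instead; cuts are free in that case. Each block has at least a $1/(2X)$ fraction of the total weight.

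Apply Lemma 5.8 to the whole table. Make the pieces of $Z$ leaves, and recurse on the three sets $R\cap U_j$ until they hold no arcs. The recursion depth is at most some $D=O(\log N)$. Choose $\eta=\varepsilon/(12D)$. The cuts then raise the price by at most
$$2\bigl((1+\eta)^D-1\bigr)\cdot2W\le\varepsilon W.$$

It remains to bound the variations. Let $z$ bound the size of every set $Z$. Each set $R$ in the recursion is an intersection of at most $D$ unions of rectangles, and these are defined by at most $Dz$ pieces in total. In any row, $b_R$ vanishes except on the outer lines and next to cells of these pieces. Hence $\|d_R(i)\|_1\le2Dz+2$. Moreover, $d_R$ changes only at heights $0$ and $\tau$ and where one of these pieces starts or ends. Its variation is therefore $O(D^2z^2)$.

Joining the at most $z+3$ children of each set one at a time gives a $K$-assembly with $K=O(D^2z^3)=(\varepsilon^{-1}\log N)^{O(1)}$. Now apply Lemma 5.3. ∎

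With Section 3, we obtain results beyond acyclic networks.

**Corollary 5.9.**

1. *ed-GMstP with acyclic snapshots has a polynomial-time 2-approximation and a quasi-polynomial-time approximation scheme.*
2. *MSP with stretch $\alpha$ has a polynomial-time $2\alpha$-approximation.*
3. *MSP has a polynomial-time approximation scheme if every snapshot has the same $s$-$t$ distance as the union of all snapshots.*

*Proof.* Part (1) follows from Proposition 3.1. For (2), replace each edge by two opposite arcs. Set $c_i(uv)=0$ if $\{u,v\}\in E_i$ and $d_i(s,v)=d_i(s,u)+a(uv)<\infty$, and set $c_i(uv)=\infty$ otherwise. The snapshots are acyclic, and their $s$-$t$ paths are exactly the shortest ones. The undirected symmetric difference is at most the edit distance, so (1) and Proposition 3.2 give the claim. For (3), all admissible paths lie in the shortest-path network of the union, which is graded. ∎

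## 6 Maintaining a path online

Now $G$, $s$, $t$, and $a$ are known in advance. The path $P_i$ must be chosen after seeing $c_i$ but before seeing $c_{i+1}$. The cost sequence is fixed by an oblivious adversary. Let $A=|E|+a(E)$, and assume $A\ge2$.

**Theorem 6.1.** *For ed-GMstP with acyclic snapshots, and in particular for $\triangle$-GMstP on acyclic digraphs, there is a randomized online algorithm with*
$$\mathbb E[H(\mathcal P)+S(\mathcal P)]\le(1+\varepsilon)H(\mathcal Q)+O(\varepsilon^{-1}\log^5A)\cdot\bigl(S(\mathcal Q)+A\bigr)$$
*for every solution $\mathcal Q$. Each step takes $(n+|E|+\log A)^{O(1)}$ real arithmetic operations, including exponentials and logarithms.*

The additive term does not depend on $\tau$. The reduction in Corollary 5.9(2) is online, so it gives an $O(\alpha\log^5A)$-competitive algorithm for MSP.

Our algorithm treats every possible middle arc of the path as an expert and recurses on the two halves. We need a known type of expert algorithm [5, 7]. We include a proof because the guarantee must hold on every time interval and for unbounded losses. We write $\mathrm{TV}$ for total variation distance and set $0\cdot\infty=0$.

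**Lemma 6.2.** *Let $0<\eta\le1$ and $\Delta>0$. After seeing losses $\ell_i\in[0,\infty]^M$, one can choose a distribution $p_i$ on $[M]$ such that, for every time interval $J$ and every $j\in[M]$,*
$$\sum_{i\in J}\bigl(\langle p_i,\ell_i\rangle+\Delta\,\mathrm{TV}(p_i,p_{i-1})\bigr)\le(1+\eta)\sum_{i\in J}\ell_i(j)+\frac{6\Delta\ln(M+1)}\eta.$$

*Proof.* Let $p_0$ be uniform, $q_i=p_i+1/M$, and $\beta=\eta/(2\Delta)$. If all losses of a step are infinite, keep the distribution; the claim is trivial for intervals containing that step. Otherwise set
$$q_i(j)=\max\bigl\{1/M,\;q_{i-1}(j)\,e^{\beta(\mu_i-\ell_i(j))}\bigr\},$$
where $\mu_i\ge0$ is chosen so that $\sum_jq_i(j)=2$. This sum is continuous, piecewise linear, and unbounded in $e^{\beta\mu_i}$, and it is at most $2$ for $\mu_i=0$. So $\mu_i$ exists and is easy to compute.

Let $r_i(j)=\ln(q_i(j)/q_{i-1}(j))$. By telescoping, $\sum_{i\in J}r_i(j)\le\ln(M+1)$. We have $\mu_i\le\ell_i(j)+r_i(j)/\beta$, with equality whenever $p_i(j)>0$. Hence
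$$\sum_{i\in J}\mu_i\le\sum_{i\in J}\ell_i(j)+\frac{\ln(M+1)}\beta.$$
The log-sum inequality gives $\langle q_i,r_i\rangle\ge0$, so
$$\langle p_i,\ell_i\rangle=\mu_i-\frac{\langle p_i,r_i\rangle}\beta\le\mu_i+\frac1{\beta M}\sum_jr_i(j).$$
If coordinate $j$ increases, then it increases by at most $q_i(j)r_i(j)\le q_i(j)\beta\mu_i$. Thus $\Delta\,\mathrm{TV}(p_i,p_{i-1})\le2\Delta\beta\mu_i=\eta\mu_i$. Summing over $J$ gives the claim, with additive term $(2+\eta)\ln(M+1)/\beta$. ∎

**Algorithm 6.3.** Let $D=1+\lfloor\log_{3/2}(2A)\rfloor$, $\delta=1/(20D)$, and $\eta=\varepsilon/(2D)$. A *budget* is an integer power of $1+\delta$ in $[\delta,2A]$. There are $O(D^2)$ budgets. A budget $L$ has *level* $0$ if $L<1$, and level $1+\lfloor\log_{3/2}L\rfloor\le D$ otherwise.

We run an *agent* $(u,v,L)$ whenever $G$ has a $u$-$v$ walk of weight at most $L$. Each agent holds a $u$-$v$ walk and computes a deterministic *charge* $C_i$ in each step. Agents are updated in order of increasing level.

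An agent of level $0$ holds a $c_i$-cheapest $u$-$v$ walk among those of weight zero. Its charge is the holding cost of that walk.

Every other agent has *options* of two types.

1. Copy the walk of an agent $(u,v,L')$ with $L'\le2L/3$.
2. Concatenate the walk of an agent $(u,y,L')$, an arc $e=yz$, and the walk of an agent $(z,v,L'')$, where $L',L''\le2L/3$ and $L'+a(e)+L''\le(1+4\delta)L$.

The loss $\ell_i$ of an option is the sum of the charges of its agents, plus $c_i(e)$ for type 2. The agent applies Lemma 6.2 with $\Delta=4L$ and sets
$$C_i=\langle p_i,\ell_i\rangle+4L\cdot\mathrm{TV}(p_i,p_{i-1}).$$
Using private randomness, it follows an option with distribution $p_i$ and changes its option with probability $\mathrm{TV}(p_i,p_{i-1})$.

The output is the walk of a fixed agent $(s,t,L^*)$ with $L^*\ge A$. ⋄

Each agent has at most $M=O(|E|D^4)$ options. The next lemma shows that a single option fits any sequence of walks that changes little. Applied to one walk, it also shows that every agent of positive level has an option.

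**Lemma 6.4.** *Let $L\ge1$ be a budget. Let $(Q_i)_{i\in J}$ be $u$-$v$ walks of weight at most $L$ whose consecutive edit distances sum to at most $\delta L$. Then agent $(u,v,L)$ has an option satisfying one of the following.*

1. *It has type 1, and $a(Q_i)\le L'$ for all $i$.*
2. *It has type 2, and $Q_i=Q_i'\,e\,Q_i''$ with $a(Q_i')\le L'$, $a(Q_i'')\le L''$, and*
$$\operatorname{dist}_{\rm ed}(Q_i',Q_{i+1}')+\operatorname{dist}_{\rm ed}(Q_i'',Q_{i+1}'')\le\operatorname{dist}_{\rm ed}(Q_i,Q_{i+1}).$$

*Proof.* Match arc occurrences of consecutive walks along optimal common subsequences. A *survivor* is an occurrence that is matched throughout $J$. Every other occurrence is inserted or deleted at some step within $J$. So the non-survivors in any $Q_i$ weigh at most $\delta L$ in total.

If there is no survivor, let $L'$ be the least budget that is at least $\delta L$. This gives (1).

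Otherwise, the survivors appear in the same order in all walks and weigh at most $L$. Choose a survivor $e$ such that those before and after it have weights $w',w''\le L/2$. Let $L'$ and $L''$ be the least budgets that are at least $w'+\delta L$ and $w''+\delta L$. Then
$$L',L''\le(1+\delta)(\tfrac12+\delta)L\le\tfrac23L,\qquad L'+a(e)+L''\le(1+\delta)(1+2\delta)L\le(1+4\delta)L.$$
Splitting all walks and common subsequences at $e$ gives (2). ∎

*Proof of Theorem 6.1.* By induction, an agent of level $d$ and budget $L$ holds a walk of weight at most $(1+4\delta)^dL\le2L$. Changing its option thus incurs edit distance at most $4L$. Keeping its option incurs at most the edit distances of the agents in that option. Its choices are independent of those of all lower agents. So, by induction, $C_i$ bounds its expected holding and switching cost in step $i$.

Let $\Gamma=24\ln(M+1)/\eta$. Consider an agent $(u,v,L)$ of level at most $d$, a time interval $J$, and $u$-$v$ walks $(Q_i)_{i\in J}$ of weight at most $L$. Let $H$ be their holding cost and $S$ their switching cost within $J$. We claim that
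$$\sum_{i\in J}C_i\le(1+\eta)^d\Bigl(H+(1+4\delta)^d\,\Gamma\,\bigl(dL+d^2S/\delta\bigr)\Bigr).\tag{$*$}$$

For level $0$, the walks $Q_i$ have weight zero, so the left side is at most $H$.

For positive level, divide $J$ greedily into maximal phases with internal switching cost at most $\delta L$. Each phase except the last, together with the transition that follows it, has switching cost more than $\delta L$. So there are at most $1+S/(\delta L)$ phases.

Consider a phase $\phi$ with costs $H_\phi$ and $S_\phi$, and take the option given by Lemma 6.4. Its agents have level at most $d-1$, and their budgets sum to at most $(1+4\delta)L$. By induction, its total loss during $\phi$ is at most
$$(1+\eta)^{d-1}\Bigl(H_\phi+(1+4\delta)^d\,\Gamma\,\bigl((d-1)L+(d-1)^2S_\phi/\delta\bigr)\Bigr).$$
By Lemma 6.2, the charges during $\phi$ are at most $1+\eta$ times this amount, plus $\Gamma L$. They are therefore at most
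$$(1+\eta)^d\Bigl(H_\phi+(1+4\delta)^d\,\Gamma\,\bigl(dL+(d-1)^2S_\phi/\delta\bigr)\Bigr).$$
Summing over the phases and using $d+(d-1)^2\le d^2$ proves $(*)$.

Apply $(*)$ to the output agent, with $d=D$ and the solution $\mathcal Q$. We have $(1+\eta)^D\le1+\varepsilon$, $(1+4\delta)^D\le2$, $L^*\le2A$, and $\Gamma D^2/\delta=O(\varepsilon^{-1}\log^5A)$. This gives the stated bound. In particular, the expected cost is finite. With probability one, each output walk therefore lies in its acyclic snapshot and is a path. The running time follows because there are polynomially many agents and options. ∎

## 7 Conclusion

The inapproximability of multistage paths in Theorem 4.1 comes from the freedom to rearrange long subpaths cheaply. A common topological order removes this freedom, edit distance charges for it, and bounded stretch limits it. In each case we obtain an approximation ratio that is independent of the number of stages and the size of the network.

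The main remaining question is whether arbitrary switching weights on acyclic networks admit a polynomial-time approximation scheme. By Theorem 5.1(3), the problem is not APX-hard unless NP has quasi-polynomial-time algorithms. Our exponents are large, so a practical constant-factor algorithm would also be valuable. Finally, we leave open the optimal competitive ratio, and whether MSP has an approximation scheme for every fixed stretch.
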